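\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rmax}{\mathbb{R}_{\max}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MPG}{\operatorname{MPG}}

\begin{document}

\title[Tropical linear-fractional programming: a short proof]{Certificates and Newton method for tropical linear-fractional programming: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaubert, Katz and Sergeev showed that optimality and unboundedness in tropical linear-fractional programming are certified by strategies of a parametric mean payoff game, and that a Newton method on these strategies solves the problem in pseudo-polynomial time. Their proof rests on Kohlberg's theorem on invariant half-lines and on several of its consequences. We give a short self-contained proof, with the same hypotheses and bounds. The game theory is replaced by one induction, whose step is to translate two vectors until they agree in one coordinate and to take their maximum. The Newton step is read off from the weight of a single cycle.
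\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\Rmax=\R\cup\{-\infty\}$. We write $a\vee b=\max(a,b)$, entrywise for vectors, and $[n]=\{1,\dots,n\}$. Matrices act on vectors by $(Ax)_i=\max_j(a_{ij}+x_j)$. A \emph{tropical polyhedron} is a set of the form
\[
P=\{x\in\Rmax^n\mid Ax\vee c\leq Bx\vee d\}.
\]
Such sets describe disjunctive invariants of programs~\cite{AGG08}. Finding the best inequality of a given shape that holds on $P$ is an optimization problem, in which strategies of a game take over the role of Lagrange multipliers~\cite{AGK11,GKS12}. The resulting statements concern only the signs of cycles in a finite digraph, yet their proofs pass through the asymptotics of nonexpansive maps. Our aim is a proof as elementary as the statements.

\subsection{The problem}
Let $A,B\in\Rmax^{m\times n}$, $c,d\in\Rmax^m$, $p,q\in\Rmax^{1\times n}$ and $r,s\in\Rmax$. The \emph{tropical linear-fractional programming problem} is
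\begin{equation}\label{e:problem}
\text{minimize}\quad (px\vee r)-(qx\vee s)\qquad\text{subject to}\quad x\in P.
\end{equation}
A difference $\alpha-\beta$ of elements of $\Rmax$ stands here for $\inf\{\lambda\in\R\mid\alpha\leq\lambda+\beta\}$, which agrees with the conventions of~\cite{GKS12}.

\subsection{Contribution}
The main results of Gaubert, Katz and Sergeev~\cite{GKS12} on~\eqref{e:problem} are the certificates of optimality and of unboundedness (their Theorems~12 and~13), and the termination and complexity of a Newton method (their Proposition~15 and Theorem~19). We reprove them as Theorems~\ref{t:opt}, \ref{t:unb}, \ref{t:newton} and~\ref{t:complexity}. Coefficients equal to $-\infty$ are allowed throughout, and integrality is assumed only for the pseudo-polynomial bound. The one outside tool is the Bellman--Ford shortest path algorithm.

There are two simplifications. First, the original proof imports Kohlberg's theorem~\cite{Koh80}, the existence of optimal positional strategies~\cite{EM79,GKK88}, the duality theorem for min-max functions~\cite{GG98}, the cycle-time formula for one-player games, and the correspondence between winning nodes and solutions of tropical systems~\cite{AGG12}. Everything needed from these follows from Theorem~\ref{t:alt}. Its only nontrivial implication is proved by an induction that uses no limit, no fixed point and no auxiliary game.

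Second, the Newton step is computed in~\cite{GKS12} by normalizing one variable, splitting the constraints into two subsystems, and applying a Kleene star to one of them. This requires a side condition, which is tested by a further call to a game solver. Proposition~\ref{p:step} replaces this procedure by a formula, and the side condition disappears.

\subsection{Related work}
The parametric game, its spectral functions, the certificates and the algorithm are due to~\cite{GKS12}, which builds on the tropical Farkas lemma of Allamigeon, Gaubert and Katz~\cite{AGK11}. Parsons, Sergeev and Wang~\cite{PSW20} carry the method over to pseudolinear objectives, importing the same results on games. Hassan, Aminu and Muhammad~\cite{HAM26} consider two objectives. Gon\c{c}alves, Maia and Hardouin~\cite{GMH14} give other algorithms for~\eqref{e:problem}, based on greatest and smallest solutions of tropical equations.

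The statement of Theorem~\ref{t:alt} is known: it follows from~\cite{AGG12} and~\cite{GG98}. Related dualities are derived from results on games in~\cite{GP14,BM15}. Our proof has two ancestors. Induction by splitting the arcs at one node is the method of Gimbert and Zielonka~\cite{GZ05}, who merge two strategies of the opponent into a strategy with memory. We merge two vectors instead. The stability of solutions under maxima and translations is exploited by Bezem, Nieuwenhuis and Rodr\'{\i}guez-Carbonell~\cite{BNRC08} for systems of max-atoms in finite variables. They certify infeasibility by subsystems in which each variable is bounded at most once, and our induction step is close to this idea. We claim neither ingredient as new.

What we add is their combination over $\Rmax$, at a prescribed coordinate, which gives the solvability criterion and the value of the game in a single argument. Elementary proofs of positional determinacy, such as~\cite{BSV04,GZ05}, would still have to be followed by a passage from strategies to solutions. Here that passage and determinacy are the same step.

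\section{Preliminaries}

In Subsection~\ref{ss:games} we set up the game attached to a pair of matrices. In Subsection~\ref{ss:alt} we prove the facts about it that are used later.

\subsection{Mean payoff games}\label{ss:games}
Let $A,B\in\Rmax^{m\times n}$ be such that \emph{every column of $A$ and every row of $B$ has a finite entry}. The bipartite digraph $\G=\G(A,B)$ has nodes $j\in[n]$ belonging to player Min and nodes $i\in[m]$ belonging to player Max. Each finite $a_{ij}$ gives an arc $j\to i$ of weight $-a_{ij}$, and each finite $b_{il}$ gives an arc $i\to l$ of weight $b_{il}$. Thus every node has an outgoing arc.

A play starts at a fixed node $j_0$ of Min. The owner of the current node chooses the next arc, and Min pays its weight to Max. A \emph{turn} is a pair of arcs $j\to i\to l$. A number $\chi$ is the \emph{value} of the game if Max can keep the lower limit of the average payment per turn at least $\chi$, and Min can keep its upper limit at most $\chi$. Ways of playing that achieve this are \emph{optimal}. By backward induction, the value of the total payment in the game stopped after $N$ turns is $f^N(0)_{j_0}$, where
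\[
f_j(y)=\min_{j\to i}\bigl(-a_{ij}+(By)_i\bigr).
\]

A \emph{strategy} $\sigma$ of Max selects a successor $\sigma(i)$ of each of his nodes, and $\G^\sigma$ is obtained by deleting his other arcs. Strategies $\tau$ of Min and the digraphs $\G^\tau$ are defined likewise. Cycles are elementary. The \emph{length} of a cycle is its number of turns, which is at most $\kappa:=\min(m,n)$, and its \emph{mean} is its weight divided by its length. A cycle of a subdigraph is \emph{accessible} if it can be reached from $j_0$ in that subdigraph. We set
\[
\begin{split}
\mu^\sigma&=\text{the least mean of an accessible cycle of }\G^\sigma,\\
\mu_\tau&=\text{the greatest mean of an accessible cycle of }\G^\tau.
\end{split}
\]

\subsection{Tropical linear systems and mean payoff games}\label{ss:alt}
The system $Ay\leq By$ consists of one inequality for each arc of Min:
\begin{equation}\label{e:arcs}
y_j\leq -a_{ij}+(By)_i\qquad(j\to i).
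\end{equation}
Adding the same real number to all coordinates of a solution gives a solution.

\begin{theorem}\label{t:alt}
The following assertions are equivalent:
\begin{enumerate}[(i)]
\item $Ay\leq By$ has a solution $y\in\Rmax^n$ with $y_{j_0}\neq-\infty$;
\item $\mu^\sigma\geq0$ for some strategy $\sigma$ of Max;
\item $\mu_\tau\geq0$ for every strategy $\tau$ of Min.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\sigma(i)$ be a successor $l$ of $i$ maximizing $b_{il}+y_l$. By~\eqref{e:arcs}, every turn $j\to i\to l$ of $\G^\sigma$ satisfies $y_j\leq-a_{ij}+b_{il}+y_l$. So $y$ is finite at all nodes of Min reachable from $j_0$. Summing these inequalities around an accessible cycle shows that its weight is nonnegative.

(ii)$\Rightarrow$(iii). The play that follows $\sigma$ and $\tau$ ends in a cycle accessible in both $\G^\sigma$ and $\G^\tau$. Hence $\mu^\sigma\leq\mu_\tau$.

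(iii)$\Rightarrow$(i). We use induction on the number of finite entries of $A$.

Suppose first that each column has exactly one, so that Min has a single strategy $\tau$. Take an accessible cycle of nonnegative weight. Follow a path with fewest arcs from $j_0$ to a node of Min on this cycle, and then go once around it. This visits distinct nodes $j_0,\dots,j_{k-1}$ of Min, and then $j_k=j_h$ for some $h<k$. If $w_t$ is the weight of the first $t$ turns, then $w_k\geq w_h$. Put $y_{j_t}=-w_t$ for $t<k$, and $y_j=-\infty$ elsewhere. Then $y_{j_k}=-w_h\geq-w_k$. So, for $t<k$ and $i=\tau(j_t)$,
\[
-a_{ij_t}+(By)_i\geq(w_{t+1}-w_t)+y_{j_{t+1}}\geq-w_t=y_{j_t}.
\]
The other inequalities~\eqref{e:arcs} have left-hand side $-\infty$, and $y_{j_0}=0$.

Suppose now that column $j$ has at least two finite entries. Replace one of them by $-\infty$ to get $A'$, and another one to get $A''$, so that $A=A'\vee A''$. Both new games satisfy~(iii), since Min has only lost strategies. By induction, there are $y'$ and $y''$, both finite at $j_0$, with $A'y'\leq By'$ and $A''y''\leq By''$. If $y'_j=-\infty$, then $Ay'=A'y'$ and we are done. The same goes for $y''$. Otherwise, translate $y''$ so that $y''_j=y'_j$, and put $y=y'\vee y''$. The three vectors agree in coordinate $j$, and the three matrices agree outside column $j$. Therefore
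\[
Ay=A'y'\vee A''y''\leq By'\vee By''=By.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:value}
The game has the value
\[
\chi=\max_\sigma\mu^\sigma=\min_\tau\mu_\tau,
\]
and the optimal strategies are those attaining this maximum or minimum. If $W$ bounds the absolute values of the weights, then $|f^N(0)_{j_0}-N\chi|\leq4\kappa W$ for all $N$.
\end{corollary}

\begin{proof}
Adding $t\in\R$ to the entries of $A$ subtracts $t$ from every mean. By (ii)$\Leftrightarrow$(iii), we have $\max_\sigma\mu^\sigma\geq t$ if and only if $\min_\tau\mu_\tau\geq t$. So these two numbers are equal.

A play of $N$ turns in $\G^\sigma$ decomposes into accessible cycles and an elementary path of $k\leq\kappa$ turns. Since $|\mu^\sigma|\leq2W$, its weight is at least $(N-k)\mu^\sigma-2kW\geq N\mu^\sigma-4\kappa W$. On the other hand, Min can steer the play to a cycle of mean $\mu^\sigma$ and stay on it. Thus $\sigma$ guarantees exactly $\mu^\sigma$. Symmetrically, a play of $N$ turns in $\G^\tau$ weighs at most $N\mu_\tau+4\kappa W$, and $\tau$ guarantees exactly $\mu_\tau$. All assertions follow.
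\end{proof}

In particular $\chi=\lim_N f^N(0)_{j_0}/N$, which is the \emph{cycle time} used in~\cite{GKS12}. Applied to $\G^\sigma$ and $\G^\tau$, the corollary shows that $\mu^\sigma$ and $\mu_\tau$ are the cycle times of these one-player games.

\section{Tropical linear-fractional programming}

We now turn to~\eqref{e:problem}. Subsection~\ref{ss:spectral} describes how the game depends on the parameter, and Subsection~\ref{ss:cert} derives the certificates. The Newton method is treated in Subsection~\ref{ss:newton}, and its complexity in Subsection~\ref{ss:integer}.

\subsection{The spectral function}\label{ss:spectral}
For $\lambda\in\R$, let
\[
U=\begin{pmatrix}A&c\\p&r\end{pmatrix},\qquad
V(\lambda)=\begin{pmatrix}B&d\\\lambda+q&\lambda+s\end{pmatrix},\qquad K=\min(m,n)+1.
\]
Call $\lambda$ \emph{feasible} if $Uy\leq V(\lambda)y$ has a solution with $y_{n+1}\neq-\infty$. Normalizing $y_{n+1}=0$, this says that the objective is at most $\lambda$ at some point of $P$. So the value of~\eqref{e:problem} is the infimum of the feasible $\lambda$. The problem is \emph{unbounded} when all real numbers are feasible.

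As in~\cite{GKS12}, we assume that every column of $U$ and every row of $V(0)$ has a finite entry, so that the game on $\G_\lambda=\G(U,V(\lambda))$ is defined. It starts at node $n+1$ of Min. Its value $\phi(\lambda)$ is the \emph{spectral function}, and we write $\phi^\sigma(\lambda)$ and $\phi_\tau(\lambda)$ for $\mu^\sigma$ and $\mu_\tau$. Theorem~\ref{t:alt} and Corollary~\ref{c:value} give
\begin{equation}\label{e:dual}
\phi=\max_\sigma\phi^\sigma=\min_\tau\phi_\tau,
\qquad\quad \lambda\text{ is feasible}\iff\phi(\lambda)\geq0.
\end{equation}
A cycle $\gamma$ has length at most $K$, and its weight in $\G_\lambda$ is
\begin{equation}\label{e:weight}
w_\lambda(\gamma)=
\begin{cases}
w_0(\gamma)+\lambda&\text{if $\gamma$ passes through node $m+1$ of Max},\\
w_0(\gamma)&\text{otherwise}.
\end{cases}
\end{equation}
The cycle means thus form a finite family of nondecreasing affine functions of $\lambda$. The functions $\phi$, $\phi^\sigma$ and $\phi_\tau$ are built from them by maxima and minima, so they are continuous and nondecreasing. In particular, a finite value of~\eqref{e:problem} is feasible.

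A strategy of either player is \emph{left optimal} at $\lambda$ if it is optimal at all points of $[\lambda-\epsilon,\lambda]$ for some $\epsilon>0$. Such strategies exist by the next lemma.

\begin{lemma}\label{l:left}
For every $\lambda\in\R$ there is $\epsilon>0$ such that any strategy optimal at one point of $I=(\lambda-\epsilon,\lambda)$ is left optimal at $\lambda$. If $\lambda$ and the finite coefficients of~\eqref{e:problem} are integers, one can take $\epsilon=1/K$.
\end{lemma}

\begin{proof}
Choose $\epsilon$ so that no two distinct functions of the family meet in $I$. Their order is then constant on $I$, so each of $\phi$, $\phi^\sigma$, $\phi_\tau$ coincides on $I$ with one of them. Hence an equality $\phi^\sigma=\phi$ or $\phi_\tau=\phi$ at one point of $I$ extends to $I$, and by continuity to its closure.

For integer coefficients, the functions are $\nu\mapsto(\alpha+\beta\nu)/k$ with $\alpha\in\mathbb{Z}$, $\beta\in\{0,1\}$ and $k\in[K]$. Two distinct ones can meet only at $(k\alpha'-k'\alpha)/(k'\beta-k\beta')$. The denominator has absolute value at most $K$, so this point is either the integer $\lambda$ or at distance at least $1/K$ from it.
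\end{proof}

\subsection{Strategies as certificates}\label{ss:cert}

\begin{theorem}[{\cite[Theorem~12]{GKS12}}]\label{t:opt}
A real number $\lambda^*$ is the value of~\eqref{e:problem} if and only if $\phi(\lambda^*)\geq0$ and Min has a strategy $\tau$ such that, in $\G^\tau_{\lambda^*}$,
\begin{enumerate}[(a)]
\item no accessible cycle has positive weight;
\item each accessible cycle of weight zero contains node $m+1$ of Max.
\end{enumerate}
If $\lambda^*$ is the value, then every $\tau$ that is left optimal at $\lambda^*$ satisfies \textup{(a)} and \textup{(b)}.
\end{theorem}

\begin{proof}
By~\eqref{e:weight}, conditions (a) and (b) together say exactly that $\phi_\tau<0$ on $(-\infty,\lambda^*)$. Since $\phi\leq\phi_\tau$, they imply that no $\lambda<\lambda^*$ is feasible. So $\lambda^*$ is the value if also $\phi(\lambda^*)\geq0$.

Conversely, let $\lambda^*$ be the value, and let $\tau$ be left optimal at $\lambda^*$. Then $\phi(\lambda^*)\geq0$, and $\phi_\tau=\phi<0$ immediately to the left of $\lambda^*$. By monotonicity, $\phi_\tau<0$ on $(-\infty,\lambda^*)$.
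\end{proof}

\begin{theorem}[{\cite[Theorem~13]{GKS12}}]\label{t:unb}
Problem~\eqref{e:problem} is unbounded if and only if Max has a strategy $\sigma$ such that each accessible cycle of $\G^\sigma_0$ has nonnegative weight and avoids node $m+1$ of Max.
\end{theorem}

\begin{proof}
By~\eqref{e:weight}, the condition says exactly that $\phi^\sigma\geq0$ on $\R$, which implies $\phi\geq0$ on $\R$. Conversely, let $\phi\geq0$ on $\R$. One of the finitely many strategies $\sigma$ is optimal at infinitely many negative integers. By monotonicity, $\phi^\sigma\geq0$ on $\R$.
\end{proof}

\subsection{Newton method}\label{ss:newton}
For a strategy $\sigma$ of Max, put $\theta(\sigma)=\inf\{\lambda\in\R\mid\phi^\sigma(\lambda)\geq0\}$.

\begin{algorithm}[Positive Newton method of~\cite{GKS12}]\label{a:newton}
\leavevmode

\textbf{Start.} A feasible $\lambda_0$.

\textbf{Iteration $k$.} Choose $\sigma$ left optimal at $\lambda_{k-1}$, and set $\lambda_k=\theta(\sigma)$.

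\textbf{Stop.} Return $\lambda_k$ as soon as it equals $\lambda_{k-1}$ or $-\infty$.
\end{algorithm}

\begin{theorem}[{\cite[Proposition~15]{GKS12}}]\label{t:newton}
Algorithm~\ref{a:newton} returns the value of~\eqref{e:problem}. Its finite iterates are feasible, and they decrease strictly, except that the last iteration may repeat the previous one. The number of decreasing steps is at most the number of strategies of Max.
\end{theorem}

\begin{proof}
Let $\lambda_{k-1}$ be feasible. Then $\phi^\sigma(\lambda_{k-1})=\phi(\lambda_{k-1})\geq0$, so $\lambda_k\leq\lambda_{k-1}$. Since $\phi\geq\phi^\sigma$, every real $\lambda\geq\lambda_k$ is feasible. If $\lambda_k=-\infty$, the problem is therefore unbounded. If $\lambda_k=\lambda_{k-1}$, then $\phi=\phi^\sigma<0$ immediately to the left of $\lambda_k$, so $\lambda_k$ is the least feasible number. Finally, $\lambda_k$ depends only on $\sigma$, so the decreasing steps use distinct strategies.
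\end{proof}

Each iterate is the opposite of the weight of a cycle.

\begin{proposition}\label{p:step}
If $\phi^\sigma$ is nonnegative at some point, then
\[
\theta(\sigma)=\max\{-w_0(\gamma)\mid\gamma\text{ is an accessible cycle of $\G^\sigma_0$ through node $m+1$ of Max}\},
\]
where $\max\emptyset=-\infty$. This number can be computed in $O(mn)+O(n^3)$ operations.
\end{proposition}

\begin{proof}
The accessible cycles avoiding node $m+1$ have nonnegative weight for one $\lambda$, hence for all $\lambda$. So $\phi^\sigma(\lambda)\geq0$ if and only if $w_0(\gamma)+\lambda\geq0$ for all the other accessible cycles. This is the formula.

If node $m+1$ cannot be reached from the initial node, then $\theta(\sigma)=-\infty$. Otherwise, since its only outgoing arc leads to $l=\sigma(m+1)$, it suffices to find a lightest path from $l$ to node $m+1$, if there is one. Delete that arc. Replace each turn $j\to i\to\sigma(i)$ with $i\leq m$ by a single arc, and keep the lightest among parallel arcs. This takes $O(mn)$ operations and leaves $n+2$ nodes. No negative cycle is reachable from $l$, so the Bellman--Ford algorithm finds the path in $O(n^3)$ operations.
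\end{proof}

\begin{remark}\label{r:point}
If the value $\lambda^*$ is finite, the last strategy $\sigma$ also gives an optimal point. Let $-y_j$ be the least weight of a path in $\G^\sigma_{\lambda^*}$ from node $n+1$ to node $j$ of Min, with $y_j=-\infty$ if there is none. Then $y_{n+1}=0$, and the triangle inequality gives $Uy\leq V(\lambda^*)y$.
\end{remark}

\begin{remark}
The negative Newton method of~\cite{GKS12} is handled in the same way. If $\phi(\lambda_{k-1})<0$ and $\tau$ is optimal at $\lambda_{k-1}$, then $\lambda_k=\inf\{\lambda\mid\phi_\tau(\lambda)\geq0\}$ exceeds $\lambda_{k-1}$, is at most the value of~\eqref{e:problem}, and depends only on $\tau$. So the method reaches the value without using any strategy twice.
\end{remark}

\subsection{Complexity in the integer case}\label{ss:integer}
Let $\MPG(m,n,W)$ be the worst-case cost of finding an optimal strategy of Max in a game with $m$ nodes of Max, $n$ nodes of Min, and integer weights in $[-W,W]$. The following fact and its proof are due to Zwick and Paterson. We include the proof because Corollary~\ref{c:value} makes it immediate.

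\begin{proposition}[\cite{ZP96}]\label{p:oracle}
$\MPG(m,n,W)$ can be taken polynomial in $m$, $n$ and $W$.
\end{proposition}

\begin{proof}
The value $\chi$ is a fraction with denominator at most $\kappa$, and distinct fractions of this kind differ by at least $1/\kappa^2$. By Corollary~\ref{c:value}, $\chi$ is the one nearest to $f^N(0)_{j_0}/N$ for $N=8\kappa^3W+1$. Now visit the nodes of Max in turn, and keep at each only one arc, chosen so that the value does not change. The arc of an optimal strategy of the current game is such an arc. After at most $mn$ further value computations, an optimal strategy remains.
\end{proof}

\begin{theorem}[{\cite[Theorem~19]{GKS12}}]\label{t:complexity}
Let the finite coefficients of~\eqref{e:problem} be integers in $[-M,M]$, and put $\Lambda=2MK$. If $\phi(\Lambda)<0$, then no real number is feasible. Otherwise, Algorithm~\ref{a:newton} started at $\lambda_0=\Lambda$ has all its finite iterates in $\mathbb{Z}\cap[-\Lambda,\Lambda]$. It stops after at most $4MK+1$ iterations, each of cost
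\[
O(mn)+O(n^3)+\MPG\bigl(m+1,\,n+1,\,(K+1)(M+2MK)+1\bigr).
\]
In particular, the method is pseudo-polynomial.
\end{theorem}

\begin{proof}
A cycle of $\G_0$ has at most $2K$ arcs, so its weight is an integer in $[-\Lambda,\Lambda]$. If some $\lambda$ is feasible and $\sigma$ is optimal at $\lambda$, Proposition~\ref{p:step} gives $\theta(\sigma)\leq\Lambda$, so $\Lambda$ is feasible. The same proposition puts the finite iterates in $\mathbb{Z}\cap[-\Lambda,\Lambda]$. By Theorem~\ref{t:newton}, at most $2\Lambda$ iterations precede the last one.

By Lemma~\ref{l:left}, a strategy optimal at $\lambda_{k-1}-1/(K+1)$ is left optimal at $\lambda_{k-1}$. Multiplying the weights of that game by $K+1$ preserves optimal strategies, and gives integers of absolute value at most $(K+1)(M+\Lambda)+1$. So one call to the game solver finds $\sigma$, and Proposition~\ref{p:step} then gives $\lambda_k$. The initial test needs no further call. Indeed, $\phi(\Lambda)=\phi^\sigma(\Lambda)$ for the first strategy $\sigma$, and the Bellman--Ford algorithm detects an accessible negative cycle of $\G^\sigma_\Lambda$ within the cost of Proposition~\ref{p:step}. The last assertion follows from Proposition~\ref{p:oracle}.
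\end{proof}

\section{Example}

Let us minimize $x_1$ subject to
\[
0\leq(x_1-3)\vee x_2,\qquad x_2\leq x_1-1,\qquad x_2\leq2.
\]
Here $m=3$, $n=2$ and $\Lambda=18$. Listing only the nodes of Min, the cycles of $\G_\lambda$ are $3\to1\to3$ of weight $\lambda-3$, then $3\to2\to1\to3$ of weight $\lambda-1$, and $3\to2\to3$ of weight $2$. Max has two strategies, one for each term of the maximum in the first constraint, and
\[
\phi^{\sigma_1}(\lambda)=\frac{\lambda-3}{2},\qquad
\phi^{\sigma_2}(\lambda)=\min\Bigl(\frac{\lambda-1}{3},\,1\Bigr).
\]
The algorithm selects $\sigma_1$ at $18$ and moves to $3$. It then selects $\sigma_2$ and moves to $1$, where it stops. Remark~\ref{r:point} gives the optimal point $(1,0)$. The strategy of Min that bounds $x_2$ by the second constraint removes the third cycle. At $\lambda=1$ the two remaining cycles have weights $-2$ and $0$, and both contain node $m+1$ of Max. This strategy is therefore a certificate in the sense of Theorem~\ref{t:opt}.

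\section{Conclusion}

The certificates and the Newton method of~\cite{GKS12} follow from two observations. Solutions of two relaxations of a tropical system can be glued at the variable where the relaxations differ, and the parameter enters the weight of a cycle at most once. The proof of Theorem~\ref{t:alt} uses only sums and comparisons. With (ii) and (iii) read as conditions on the signs of cycle weights, it is valid over any totally ordered abelian group, including the group of germs considered in~\cite{GKS12}.

\begin{thebibliography}{BNRC08}

\bibitem[AGG08]{AGG08}
X.~Allamigeon, S.~Gaubert, and \'E.~Goubault.
Inferring min and max invariants using max-plus polyhedra.
In \emph{SAS 2008}, LNCS 5079, pages 189--204. Springer, 2008.

\bibitem[AGG12]{AGG12}
M.~Akian, S.~Gaubert, and A.~Guterman.
Tropical polyhedra are equivalent to mean payoff games.
\emph{Internat. J. Algebra Comput.}, 22(1), 2012. arXiv:0912.2462.

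\bibitem[AGK11]{AGK11}
X.~Allamigeon, S.~Gaubert, and R.~D. Katz.
Tropical polar cones, hypergraph transversals, and mean payoff games.
\emph{Linear Algebra Appl.}, 435(7):1549--1574, 2011.

\bibitem[BM15]{BM15}
M.~Bodirsky and M.~Mamino.
Tropically convex constraint satisfaction.
arXiv:1506.04184, 2015.

\bibitem[BNRC08]{BNRC08}
M.~Bezem, R.~Nieuwenhuis, and E.~Rodr\'{\i}guez-Carbonell.
The max-atom problem and its relevance.
In \emph{LPAR 2008}, LNCS 5330, pages 47--61. Springer, 2008.

\bibitem[BSV04]{BSV04}
H.~Bj\"orklund, S.~Sandberg, and S.~Vorobyov.
Memoryless determinacy of parity and mean payoff games: a simple proof.
\emph{Theoret. Comput. Sci.}, 310:365--378, 2004.

\bibitem[EM79]{EM79}
A.~Ehrenfeucht and J.~Mycielski.
Positional strategies for mean payoff games.
\emph{Internat. J. Game Theory}, 8(2):109--113, 1979.

\bibitem[GG98]{GG98}
S.~Gaubert and J.~Gunawardena.
The duality theorem for min-max functions.
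\emph{C. R. Acad. Sci. Paris, S\'er. I}, 326:43--48, 1998.

\bibitem[GKK88]{GKK88}
V.~A. Gurvich, A.~V. Karzanov, and L.~G. Khachiyan.
Cyclic games and an algorithm to find minimax cycle means in directed graphs.
\emph{USSR Comput. Math. Math. Phys.}, 28(5):85--91, 1988.

\bibitem[GKS12]{GKS12}
S.~Gaubert, R.~D. Katz, and S.~Sergeev.
Tropical linear-fractional programming and parametric mean payoff games.
\emph{J. Symbolic Comput.}, 47(12):1447--1478, 2012. arXiv:1101.3431.

\bibitem[GMH14]{GMH14}
V.~M. Gon\c{c}alves, C.~A. Maia, and L.~Hardouin.
On tropical fractional linear programming.
\emph{Linear Algebra Appl.}, 459:384--396, 2014.

\bibitem[GP14]{GP14}
D.~Grigoriev and V.~V. Podolskii.
Tropical effective primary and dual Nullstellens\"atze.
arXiv:1409.6215, 2014.

\bibitem[GZ05]{GZ05}
H.~Gimbert and W.~Zielonka.
Games where you can play optimally without any memory.
In \emph{CONCUR 2005}, LNCS 3653, pages 428--442. Springer, 2005.

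\bibitem[HAM26]{HAM26}
I.~Hassan, A.~Aminu, and L.~Muhammad.
Tropical bi-objective pseudolinear optimization as parametric mean-payoff games.
arXiv:2607.15481, 2026.

\bibitem[Koh80]{Koh80}
E.~Kohlberg.
Invariant half-lines of nonexpansive piecewise-linear transformations.
\emph{Math. Oper. Res.}, 5(3):366--372, 1980.

\bibitem[PSW20]{PSW20}
J.~Parsons, S.~Sergeev, and H.~Wang.
Tropical pseudolinear and pseudoquadratic optimization as parametric mean-payoff games.
arXiv:2009.12930, 2020.

\bibitem[ZP96]{ZP96}
U.~Zwick and M.~Paterson.
The complexity of mean payoff games on graphs.
\emph{Theoret. Comput. Sci.}, 158(1--2):343--359, 1996.

\end{thebibliography}
\end{document}
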